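# A short proof of the classification of spherical 5-designs from P- and Q-polynomial association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lansdown, Martin, Munemasa, Suda and Tanaka proved that the spherical embedding of a $P$- and $Q$-polynomial association scheme, with at least three classes and multiplicity at least three, has strength at most five. They also determined the cases of equality. Their proof uses classification theorems for $Q$-bipartite and almost $Q$-bipartite graphs, together with computer algebra. We give a short geometric proof that uses neither. It rests on the first three moments of the neighbourhood of a vertex.

## 1. Introduction

Let $\Gamma$ be a distance-regular graph with vertex set $X$ and diameter $d$. Its distance relations form a $P$-polynomial association scheme with $d$ classes, and every such scheme arises in this way. If $E$ is a primitive idempotent of rank $m$, then $|X|m^{-1}E$ is the Gram matrix of a set of unit vectors $\tilde X\subset\mathbb R^m$, the *spherical embedding*. It is a *spherical $t$-design* if every polynomial of degree at most $t$ has the same average on $\tilde X$ as on the unit sphere [2]. The *strength* $t(\tilde X)$ is the largest such $t$.

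**Theorem** (Lansdown, Martin, Munemasa, Suda and Tanaka [6]). *Suppose that $d\ge3$, that $E$ is $Q$-polynomial, and that $m\ge3$. Then $t(\tilde X)\le5$. Equality holds if and only if the association scheme is that of*

*(a) a nonbipartite Taylor graph with intersection array $\{k,\mu,1;1,\mu,k\}$, where*
$$k=\frac{(m-1)(m+2)}2,\qquad \mu=\frac{m^2+m-4-(m-3)\sqrt{m+2}}4;\quad\text{or}$$

*(b) the Hermitian dual polar graph $[{}^2A_{2d-1}(2)]$, with $E$ belonging to its smallest eigenvalue.*

In [6], the choice of $E$ in (b) is specified in the paragraph after the theorem.

**Previous work.** Munemasa [7] discovered the 5-designs in (b), and Suda [9] proved that $t(\tilde X)\le8$. To our knowledge, the only earlier proof of the Theorem is the one in [6]. It obtains the bound from Leonard's theorem. For equality, it uses Suda's criterion in terms of Krein parameters and an identity of Terwilliger and Vidunas to show that $E$ is $Q$-bipartite or almost $Q$-bipartite. It then examines the seven families in the classifications of Dickie and Terwilliger [4] and Dickie [3]. One case of diameter three remains. That case is settled with further lemmas from [3], four Gröbner basis eliminations and three Sturm sequences, computed by machine.

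**What is new.** Our contribution is the proof, which uses none of these tools. We start from the fact, found by Suda for $d\ge5$, that the neighbours of a vertex in such a 5-design form a 3-design. The new step is Proposition 3. It shows by elementary inequalities that either the embedding is antipodal with $d=3$, or its cosines are $(-1/2)^i$. The intersection arrays can then be read off.

Apart from basic facts on distance-regular graphs and spherical designs, we quote only that $[{}^2A_{2d-1}(2)]$ is determined by its intersection array. As in [6], this serves to identify the graph once its array has been found.

## 2. Notation and quoted facts

The hypotheses of the Theorem are in force throughout. We use the notation $k,k_i,a_i,b_i,c_i$ of [1], write $\partial$ for distance in $\Gamma$, and write $y\sim x$ for adjacency.

The inner product of two embedded vertices at distance $i$ is the *cosine* $\sigma_i$. Since $E$ is $Q$-polynomial, $\sigma_0=1,\sigma_1,\dots,\sigma_d$ are distinct. We therefore identify $X$ with $\tilde X$, and put
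$$\sigma=\sigma_1,\qquad \tau=\sigma_2 .$$

We use the following facts.

**(F1)** [1, §4.1] We have $c_2\le c_3$. A sequence $\sigma_0=1,\sigma_1,\dots,\sigma_d$ is the cosine sequence of an eigenvalue $\theta$ of $\Gamma$ if and only if
$$c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\theta\sigma_i\qquad(0\le i\le d).$$
In particular, $\theta=k\sigma_1$.

**(F2)** ([8]; see also [9, §2]) Put
$$M_j=|X|^{-2}\sum_{x,y\in X}(x\cdot y)^j=|X|^{-1}\sum_{i=0}^d k_i\sigma_i^{\,j}.$$
Then $X$ is a 5-design if and only if $M_1=M_3=M_5=0$, $M_2=1/m$ and $M_4=3/(m(m+2))$. The condition $M_2=1/m$ always holds, because $E^2=E$.

**(F3)** ([1, Theorems 9.4.3 and 9.4.7]; see also [5]) For $d\ge3$, the graph $[{}^2A_{2d-1}(2)]$ is the unique distance-regular graph of diameter $d$ with
$$a_i=c_i=\frac{4^i-1}3,\qquad b_i=\frac{2(4^d-4^i)}3\qquad(0\le i\le d).$$

We also note that
$$\sigma_i=-1\quad\Longrightarrow\quad i=d\ \text{ and }\ \sigma_{d-1}=-\sigma. \tag{1}$$
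Indeed, if $\partial(x,z)=i$ and $z=-x$, then all neighbours of $x$ have inner product $-\sigma$ with $z$. They are thus all at the same distance from $z$, which must be $i-1$. So $b_i=0$ and $\sigma_{i-1}=-\sigma$. Since $d\ge3$, it follows from (1) that $|\sigma|<1$ and $|\tau|<1$.

## 3. The neighbourhood of a vertex

In Sections 3 and 4 we assume that $X$ is a 5-design. Put $K=k(1-\sigma^2)/(m-1)>0$.

**Lemma 1.** *For $x\in X$ and $u,v,w\in x^\perp$,*
$$\sum_{y\sim x}y\cdot u=0,\qquad \sum_{y\sim x}(y\cdot u)(y\cdot v)=K\,u\cdot v,\qquad \sum_{y\sim x}(y\cdot u)(y\cdot v)(y\cdot w)=0 .$$

For $d\ge5$ this is contained in [9, §4]. Here is a direct proof for all $d\ge3$.

*Proof.* Let $E_0,E_1=E,\dots,E_d$ be the $Q$-polynomial ordering, and let $V_j$ be the column space of $E_j$. Let $P_j$ be the space of functions on $X$ given by polynomials of degree at most $j$.

For $j\le d$, consider the matrix with entries $(1+x\cdot y)^j$. It equals $HH^{\top}$, where the columns of $H$ are positive multiples of the monomials of degree at most $j$, evaluated on $X$. So its column space is $P_j$. By the $Q$-polynomial property and the nonnegativity of the Krein parameters, it is also a combination of $E_0,\dots,E_j$ with positive coefficients. Hence $P_j=V_0+\dots+V_j$.

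Now fix $x$. Let $h$ be a homogeneous harmonic polynomial of degree $j\in\{1,2,3\}$ on $x^\perp$, extended to $\mathbb R^m$ by orthogonal projection. The extension is still harmonic, so on the unit sphere it is orthogonal to all polynomials of lower degree. As $2j-1\le5$, the same is true on $X$. Thus $h|_X$ lies in $P_j\cap P_{j-1}^\perp=V_j$, an eigenspace of $\Gamma$. Therefore $\sum_{y\sim x}h(y)$ is a multiple of $h(x)=0$.

This says that the projections $y-\sigma x$ of the neighbours of $x$ form a 3-design on the sphere of radius $\sqrt{1-\sigma^2}$ in $x^\perp$. Averaging over that sphere gives the three formulas. ∎

We now view the neighbours of $x$ from a second vertex $z$, with $\partial(x,z)=i\ge1$. Let $C,A,B$ be the sets of neighbours of $x$ at distance $i-1,i,i+1$ from $z$. Their sizes are $c_i,a_i,b_i$. Put $W=\{x,z\}^\perp$, which is nonzero because $m\ge3$, and put
$$\ell(y)=y\cdot(z-\sigma_ix)=y\cdot z-\sigma\sigma_i\qquad(y\sim x).$$
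Since $z-\sigma_ix\in x^\perp$, Lemma 1 has the following three consequences.

First,
$$\sum_{y\sim x}\ell(y)=0,\qquad \sum_{y\sim x}\ell(y)^2=K(1-\sigma_i^2),\qquad \sum_{y\sim x}\ell(y)^3=0. \tag{2}$$

Second, $\sum_{y\sim x}\ell(y)^j\,(y\cdot u)=0$ for $u\in W$ and $j=0,1,2$. The function $\ell$ takes distinct constant values on $C,A,B$, so the indicator of each set is a polynomial of degree at most two in $\ell$. Hence
$$\text{the vector sum of each of }C,\ A,\ B\text{ lies in }\operatorname{span}(x,z). \tag{3}$$

Third, let $i<d$ and let $u\in W$ be a unit vector. For $S=C,A,B$ define the weight $q_S=K^{-1}\sum_{y\in S}(y\cdot u)^2\ge0$. The identities $\sum_{y\sim x}(y\cdot u)^2=K$ and $\sum_{y\sim x}\ell(y)(y\cdot u)^2=0$ become
$$q_C+q_A+q_B=1,\qquad q_C\,\sigma_{i-1}+q_A\,\sigma_i+q_B\,\sigma_{i+1}=\sigma\sigma_i. \tag{4}$$
When $i=1$ we have $C=\{z\}$ and $q_C=0$. So in that case, for every unit vector $u\in W$,
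$$q_A=\frac{\tau-\sigma^2}{\tau-\sigma},\qquad q_B=\frac{\sigma(1-\sigma)}{\sigma-\tau}. \tag{5}$$

## 4. The cosines

The centroid argument in the next lemma is in the spirit of Terwilliger's balanced sets [10].

**Lemma 2.** *We have $\sigma(\sigma-\tau)>0$, $c_2>1$, and*
$$(1+\tau)\,\sigma_j=\sigma\,(\sigma_{j-1}+\sigma_{j+1})\qquad(1\le j<d). \tag{6}$$

*Proof.* Let $\partial(x,z)=2$. By (3), the centroid of the common neighbours of $x$ and $z$ lies in $\operatorname{span}(x,z)$. It has inner product $\sigma$ with both $x$ and $z$, so it equals
$$\frac{\sigma}{1+\tau}\,(x+z). \tag{7}$$
Take a geodesic $v_0,\dots,v_{j+1}$, and let $x=v_{j-1}$ and $z=v_{j+1}$. All their common neighbours are at distance $j$ from $v_0$. Taking the inner product of (7) with $v_0$ gives (6).

If $\sigma=0$, then (6) with $j=2$ gives $\tau=0=\sigma$, which is impossible. So the weight $q_B$ in (5) is nonzero, hence positive. This gives $\sigma(\sigma-\tau)>0$. It also shows that for adjacent $x,z$ some $y\in B$ lies outside $\operatorname{span}(x,z)$. By (7), applied to $y$ and $z$, the vertex $x$ cannot be their only common neighbour. Thus $c_2>1$. ∎

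**Proposition 3.** *Either $\sigma_3=-1$, or $\sigma_i=(-1/2)^i$ for $0\le i\le d$.*

*Proof.* Assume that $\sigma_3\ne-1$.

*Step 1: $b_2>1$.* Suppose that $b_2=1$. Fix $y,z$ at distance 3, and let $x$ be any of the $c_3$ neighbours of $y$ at distance 2 from $z$. For the pair $x,z$ we have $B=\{y\}$, so $y\in\operatorname{span}(x,z)$ by (3). As $y\ne\pm z$, we get $x\in\operatorname{span}(y,z)$. Hence $x$ is determined by $x\cdot y=\sigma$ and $x\cdot z=\tau$. So $c_3=1<c_2$, contradicting (F1).

*Step 2: $\sigma<0$ and $\sigma<\tau$.* By Lemma 2, the only alternative is that $\sigma>0$ and $\tau<\sigma$. Suppose this holds, and take $i=2$. Every point of $C$ is at distance 2 from every point of $B$. So a difference of two points of either set lies in $W$ and is orthogonal to all points of the other set.

Let $u$ be the normalised difference of two distinct points of $C$. Then $q_B=0<q_C$, and (4) gives
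$$\sigma\tau=q_C\,\sigma+q_A\,\tau>\tau .$$
Thus $\tau<0$. By (6), $\sigma(\sigma+\sigma_3)=\tau(1+\tau)<0$, so $\sigma_3<-\sigma<\sigma\tau$.

Now let $u$ be the normalised difference of two distinct points of $B$. Then $q_C=0$, and (4) expresses $\sigma\tau$ as a weighted mean of $\tau$ and $\sigma_3$. Both are smaller than $\sigma\tau$, a contradiction.

*Step 3: $\sigma<\sigma_3$.* By (2), for all real $r,s$,
$$\sum_{y\sim x}\ell(y)\,(y\cdot z-r)(y\cdot z-s)=K(1-\sigma_i^2)(2\sigma\sigma_i-r-s). \tag{8}$$
Take $i=1$ and $(r,s)=(\sigma,\tau)$. Only $y=z$ contributes to the sum, and we obtain
$$\delta:=2\sigma^2-\sigma-\tau=\frac{(1-\sigma)(1-\tau)}K>0. \tag{9}$$

If $d=3$, take $i=3$ and $(r,s)=(\tau,\sigma_3)$ in (8). Every term of the sum vanishes and $\sigma_3^2\neq1$, so $\tau=(2\sigma-1)\sigma_3$. Then $(1-2\sigma)(\sigma_3-\sigma)=\delta>0$.

If $d\ge4$, then (6) with $j=3$ gives $(1+\tau)(\sigma_3-\sigma)=\sigma(\sigma_4-1)>0$. In both cases $\sigma<\sigma_3$.

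*Step 4: $a_1\le1$.* By (6) with $j=2$ and Steps 2 and 3,
$$\tau-\sigma^2=\sigma\sigma_3-\tau^2<\sigma^2-\tau^2 .$$
Take $i=1$. Dividing by $\tau-\sigma>0$ and using (5), Lemma 2 and (9), we find that for every unit vector $u\in W$,
$$q_A<-\sigma-\tau=\frac{\delta-\sigma(\sigma-\tau)}{1-\sigma}<\frac{\delta}{1-\sigma}=\frac{1-\tau}K .$$
Suppose that $A$ contains distinct points $y,y'$. Then $y\cdot y'\in\{\sigma,\tau\}$, and the unit vector $u=(y-y')/\|y-y'\|\in W$ satisfies
$$Kq_A\ge(y\cdot u)^2+(y'\cdot u)^2=1-y\cdot y'\ge1-\tau .$$
This is a contradiction.

*Step 5: conclusion.* Keep $i=1$. Since $|A|\le1$, (3) gives $A\subset\operatorname{span}(x,z)$. So $q_A=0$, and $\tau=\sigma^2$ by (5). Thus $\ell$ vanishes on $B$, and the first identity in (2) reads
$$(1-\sigma)(1+\sigma+a_1\sigma)=0 .$$
As $|\sigma|<1$, we get $a_1=1$, $\sigma=-1/2$ and $\tau=1/4$. Now (6) gives $\sigma_i=(-1/2)^i$ by induction. ∎

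## 5. Proof of the Theorem

By Proposition 3, every 5-design falls under one of the next two cases.

### The case $\sigma_3=-1$

Suppose that $\sigma_3=-1$, without assuming that $X$ is a 5-design. By (1), $d=3$ and $\tau=-\sigma$. Moreover $X=-X$ and $\partial(-x,y)=3-\partial(x,y)$. So $\Gamma$ is a Taylor graph on $2k+2$ vertices, with an intersection array $\{k,\mu,1;1,\mu,k\}$.

The odd moments $M_j$ vanish, and the conditions on $M_2$ and $M_4$ in (F2) read
$$k(1-m\sigma^2)=m-1,\qquad k\bigl(3-m(m+2)\sigma^4\bigr)=(m-1)(m+3).$$
The first always holds. Given the first, the second is equivalent to $(1-\sigma^2)(1-(m+2)\sigma^2)=0$. Hence
$$X\text{ is a 5-design}\iff\sigma^2=\frac1{m+2}\iff k=\frac{(m-1)(m+2)}2. \tag{10}$$

Assume that these conditions hold. We have $a_1+\mu=k-1$, and (F1) with $i=1$ gives $1+(a_1-\mu)\sigma=k\sigma^2$. Therefore
$$\mu=\frac{m^2+m-4-(m-3)/\sigma}4,\qquad a_1=\frac{m^2+m-4+(m-3)/\sigma}4 .$$
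Both numbers are positive, since $1/|\sigma|=\sqrt{m+2}<m$. If $\sigma>0$, then $\Gamma$ is as in (a).

If $\sigma<0$, we pass to the distance-2 graph. The distance matrices $D_i$ of $\Gamma$ satisfy $D_2=D_1D_3$ and $D_3^2=I$, so
$$D_2^2=D_1^2=kI+\mu D_2+a_1D_1,\qquad D_2D_1=a_1D_2+\mu D_1+kD_3,\qquad D_2D_3=D_1 .$$
Thus the distance-2 graph is distance-regular, with the same association scheme and with array $\{k,a_1,1;1,a_1,k\}$. It is as in (a).

Conversely, let $\Gamma$ be as in (a). Then $D_3$ is a permutation matrix of order two, so $D_3E=\pm E$. Comparing diagonal entries gives $\sigma_3=\pm1$. The cosines are distinct, so $\sigma_3=-1$, and $X$ is a 5-design by (10).

### The case $\sigma_i=(-1/2)^i$

Suppose that $X$ is a 5-design with these cosines. For $1\le i\le d$, the function $\ell$ takes the values $-\frac32\sigma_i,\ \frac32\sigma_i,\ 0$ on $C,A,B$. The first two identities in (2) give
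$$a_i=c_i=\tfrac29K(4^i-1).$$
Since $c_1=1$ and $k=a_d+c_d$, these are the parameters in (F3). So $\Gamma=[{}^2A_{2d-1}(2)]$, and $E$ belongs to the eigenvalue $k\sigma=-k/2$. No eigenvalue is smaller, because in any spherical embedding a triangle $x,y,z$ gives $0\le\|x+y+z\|^2=3+6\sigma_1$.

The converse is Munemasa's theorem [7], and we include a proof. For the parameters in (F3), the sequence $(-1/2)^i$ satisfies the recurrence in (F1) with $\theta=-k/2$. It is therefore the cosine sequence of the smallest eigenvalue. In terms of Gaussian binomial coefficients,
$$k_i=\frac{b_0\cdots b_{i-1}}{c_1\cdots c_i}=2^{i^2}\binom di_{\!4},$$
so the $q$-binomial theorem gives
$$F(s):=\sum_{i=0}^dk_is^i=(1+2s)(1+2^3s)\cdots(1+2^{2d-1}s).$$
Now $M_j=F\bigl((-1/2)^j\bigr)/F(1)$. This vanishes for $j=1,3,5$, because $d\ge3$. For $j=2,4$ the products telescope:
$$\frac1m=M_2=\frac3{4^d+2},\qquad \frac{M_4}{M_2}=\frac9{4^d+8}=\frac3{m+2}.$$
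By (F2), $X$ is a 5-design.

### The upper bound

We have shown that $X$ is a 5-design exactly in cases (a) and (b). It remains to see that it is then not a 6-design. We use a cubic of Terwilliger and a squaring argument of Bannai, both recorded in [6, §3].

In both cases $a_1>0$, so the graph contains a triangle $x,y,z$. Every vertex is equidistant from two of $x,y,z$. Hence the cubic
$$f(\xi)=\bigl(\xi\cdot(x-y)\bigr)\bigl(\xi\cdot(y-z)\bigr)\bigl(\xi\cdot(z-x)\bigr)$$
vanishes on $X$. Its zero set is a union of three hyperplanes, so $f^2$ has positive average on the sphere and average zero on $X$. Thus $X$ is not a 6-design.

Therefore $t(\tilde X)\le5$ always, with equality exactly in cases (a) and (b). ∎
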